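\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bE{{\mathbb E}}
\def\bF{{\mathbb F}}
\def\calD{{\mathcal D}}
\def\calE{{\mathcal E}}
\def\calF{{\mathcal F}}
\def\calG{{\mathcal G}}
\def\calH{{\mathcal H}}
\def\calP{{\mathcal P}}
\def\0{{\mathbf 0}}
\def\n{{\mathbf n}}
\def\vol{\operatorname{vol}}
\def\area{\operatorname{area}}
\def\reff#1{(\ref{#1})}
\def\proofof#1{\medskip\noindent\emph{Proof of #1}.}
\def\done{\hfill$\square$\medskip}

\begin{document}

\title[Upper tails for first-passage times on Delaunay triangulations]{Upper tails for first-passage times on\\ Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
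\subjclass[2020]{Primary: 60K35; Secondary: 60F10, 60D05}

\begin{abstract}
We consider first-passage percolation (FPP) on the Poisson--Delaunay triangulation of $\bR^d$, $d\geq2$, and the probability that the first-passage time over a distance $n$ exceeds its typical value $\mu n$ by $tn$. If the passage times of the edges have a finite essential supremum $b$, we show that the logarithm of this probability is asymptotic to $-2(d^2-1)b^{-1}\,t\,n\log n$. We also find its order for every distribution with an exponential moment. In the plane, under a subcriticality condition, both results extend to deviations larger than $n^{4/5+\epsilon}$. The delay is caused by nested layers of thin Voronoi tiles around the endpoints. The proofs combine convex geometry with the Mecke formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brief historical background}
In the FPP model of Hammersley and Welsh \cite{HW65}, the edges of a graph carry i.i.d.\ non-negative passage times $\tau_e$ with distribution $\bF$. For a path $\gamma$ and two vertices $u,v$ one sets
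\begin{equation}\label{fpt}
t(\gamma):=\sum_{e\in\gamma}\tau_e\,,\qquad T(u,v):=\inf\{t(\gamma)\,:\,\gamma\mbox{ joins $u$ to $v$}\}\,.
\end{equation}
On $\bZ^d$, the time $T_n$ needed to travel a distance $n$ along an axis grows like $\mu n$. Much of the theory concerns the size and the tails of $T_n-\mu n$.

For bounded passage times, Kesten \cite{K86} showed that a delay of order $n$ has probability $e^{-\Theta(n^d)}$, when it is possible at all. Basu, Ganguly and Sly \cite{BGS21} proved that a rate function exists at this speed for distributions with a continuous density. Their rate function is not explicit. Formulas are available for exactly solvable directed models \cite{J00}. If $\bP(\tau>y)$ decays like $e^{-y^r}$ with $r<d$, the delay is produced near the endpoints and the speed is $n^r$, with a rate found by Cosco and Nakajima \cite{CN23}. Dembin and Nakajima \cite{DN22} identified another local mechanism, of speed $n$, for the chemical distance in percolation.

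Vahidi-Asl and Wierman \cite{VW90} introduced FPP on the planar Poisson--Delaunay triangulation. For this model Pimentel \cite{P11} proved that the variance of $T_n$ is at most $n^{1+\epsilon}$, that $T_n-\mu n$ has stretched exponential tails beyond the scale $n^{1/2+\epsilon}$, and that $\bP(T_n\geq yn)\leq Ce^{-cyn}$ for large $y$. For related isotropic models with bounded densities the variance bound has recently been lowered by a power of $n$ \cite{BSS26,AB26}, and unrefereed drafts claiming the order $n^{2/3}$ in the plane are described in \cite{S26}. We do not improve the known bounds on typical fluctuations. Our subject is the upper tail, whose logarithmic asymptotics can be computed exactly in the Delaunay model. They depend on the dimension and on a single parameter of $\bF$, and they differ from the lattice ones already in the speed.

\subsection{The Delaunay FPP model}
Fix $d\geq2$ and let $\calP$ be a Poisson process of intensity one in $\bR^d$. The \emph{tile} of $v\in\calP$ is the closed set
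\[
C_v:=\{y\in\bR^d\,:\,|y-v|\leq|y-u|\mbox{ for all }u\in\calP\}\,.
\]
Almost surely the tiles are bounded convex polytopes, a bounded set meets finitely many of them, and two tiles that meet share a $(d-1)$-dimensional face. The \emph{Delaunay graph} $\calD$ has vertex set $\calP$, and two points are neighbors when their tiles meet.

Given $\calP$, we attach independent variables $\tau_e$ with distribution $\bF$ to all unordered pairs of points of $\calP$. Only the edges of $\calD$ are used in \reff{fpt}. The \emph{configuration in} a set $A$ consists of $\calP\cap A$ and the passage times of the pairs contained in $A$. Configurations in disjoint sets are independent. Throughout we assume that
\begin{equation}\label{moment}
\bF(0)<1\qquad\mbox{and}\qquad\bE e^{a\tau}<\infty\ \mbox{ for some }a>0\,.
\end{equation}

For $y\in\bR^d$ let $v(y)$ be the point of $\calP$ nearest to $y$, and put $T(y,z):=T(v(y),v(z))$. Let $\n:=(n,0,\dots,0)$ and $T_n:=T(\0,\n)$. There is a constant $\mu\in[0,\infty)$ such that
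\begin{equation}\label{lln}
T_n/n\to\mu\qquad\mbox{a.s.\ and in }L^1\,.
\end{equation}
In the plane this is due to \cite{VW90}. In any dimension it follows from the subadditive ergodic theorem \cite{K68}, since $\bE T_1<\infty$ by Lemma \ref{tiles} below.

We write $\#$ for cardinality, $\vol$ and $\area$ for $d$- and $(d-1)$-dimensional measure, and $B(y,r)$ for a closed ball. The letters $c,C$ denote positive finite constants that may change from line to line.

\subsection{The range of deviations and the main results}
We call a sequence $x=x_n$ \emph{admissible} if $x_n=O(n)$ and one of the following holds:
\begin{itemize}
\item[(A)] $\liminf_{n\to\infty}x_n/n>0$;
\item[(B)] $d=2$, $\bF(0)<1-p_c^*$, and $x_n\geq n^{\beta}$ for some $\beta>4/5$ and all large $n$.
\end{itemize}
Here $p_c^*$ is the threshold defined in \cite{P11}: the infimum of the $p$ for which bond percolation with parameter $p$ on the Voronoi tessellation crosses $[0,3s]\times[0,s]$ in the long direction with probability tending to one as $s\to\infty$. Case (B) relies on the concentration estimates of \cite{P11}. Case (A) does not.

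\begin{theorem}\label{t1}
Suppose that $b:=\operatorname{ess\,sup}\tau$ is finite. Then, for every admissible sequence,
\[
\lim_{n\to\infty}\frac{\log\bP(T_n>\mu n+x_n)}{x_n\log x_n}=-\frac{2(d^2-1)}{b}\,.
\]
\end{theorem}

For instance, the graph distance in the planar Poisson--Delaunay triangulation satisfies
\[
\bP\big(T_n>(\mu+t)n\big)=n^{-(6t+o(1))n}\qquad\mbox{for every }t>0\,.
\]
For unbounded passage times we obtain the order of the logarithm but not the constant. Set
\begin{equation}\label{lambda}
\lambda(x):=\inf_{0<y\leq x}\frac{\log x-\log\bP(\tau\geq y)}{y}\,.
\end{equation}

\begin{theorem}\label{t2}
Under \reff{moment} there are $c,C>0$ such that, for every admissible sequence and all large $n$,
\[
e^{-Cx_n\lambda(x_n)}\leq\bP(T_n>\mu n+x_n)\leq e^{-cx_n\lambda(x_n)}\,.
\]
\end{theorem}

If $-\log\bP(\tau\geq y)$ is of order $y^r$ with $r\geq1$, the speed of large deviations is thus $n(\log n)^{1-1/r}$, in every dimension.

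The constant in Theorem \ref{t1} can be read off from the following picture. Empty a ball of volume of order $x$ around $\0$, and place $m\approx x/b$ equally spaced points on each of $d+1$ rays. Their tiles are thin plates, which form $m$ nested simplices. A path needs about $m$ steps to leave this trap. The picture survives if each point moves within a set of volume of order $x^{-(2d-2)}$, so its probability is roughly $x^{-(2d-2)(d+1)m}$. The main work is to show that no other arrangement is cheaper. Probabilities of the form $e^{-cm\log m}$ are familiar from points in convex position \cite{V95} and from tiles with many faces \cite{H05,BC20}. Here many tiles of unknown shape have to be handled together.

\subsection{Consequences of Theorem \ref{t1}}\label{cons}
Given $x\geq1$ and $\delta>0$, put
\[
R:=x^{1/d+\delta}\,.
\]
For $y\in\bR^d$ let $L(y)$ be the least number of edges in a path from $v(y)$ to a vertex whose tile is not contained in $y+[-R,R]^d$. Choose such a shortest path $\pi(y)$ by a rule that looks only at $\calP$. Typically $L(y)=O(R)$. On the rare event of Theorem \ref{t1}, however, the whole delay is explained by the number of steps needed to leave these small cubes.

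\begin{corollary}\label{local}
In the setting of Theorem \ref{t1}, for every $\epsilon>0$ and all sufficiently small $\delta>0$,
\[
\lim_{n\to\infty}\bP\Big(\,\big|L(\0)+L(\n)-x/b\big|\leq\epsilon x\ \Big|\ T_n>\mu n+x\Big)=1\,.
\]
\end{corollary}

\proofof{Corollary \ref{local}} We have $t(\pi(y))\leq bL(y)$. By Proposition \ref{bulk} below, the event that $T_n>\mu n+x$ and $L(\0)+L(\n)<x/b-\epsilon x$ has probability at most $\exp(-cx^{1+\delta})$. The probability that $L(\0)+L(\n)>x/b+\epsilon x$ is bounded by \reff{two}, where we take $\eta$ small in terms of $\epsilon$. By Theorem \ref{t1}, both are negligible compared with $\bP(T_n>\mu n+x)$. \done

A typical triangulation contains no such trap at $\0$ or $\n$, so the quenched speed is larger than the annealed one.

\begin{corollary}\label{quenched}
If $b<\infty$, there is $\delta'>0$ such that for every $t>0$, almost surely, for all large $n$,
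\[
\bP\big(T_n>(\mu+t)n\mid\calP\big)\leq\exp(-n^{1+\delta'})\,.
\]
\end{corollary}

\proofof{Corollary \ref{quenched}} Take $x=tn$ and $\delta$ small. By \reff{two} and the Borel--Cantelli lemma, $b(L(\0)+L(\n))\leq x/2$ for all large $n$. This inequality depends only on $\calP$. When it holds, $T_n>\mu n+x$ implies the event of Proposition \ref{bulk} with $\epsilon=1/2$. By Markov's inequality and the Borel--Cantelli lemma, the conditional probability of that event is eventually at most $\exp(-n^{1+\delta/2})$. \done

\section{Counting layers of tiles via the Mecke formula}\label{layers}

This section concerns the point process only. We write
\[
\kappa:=2(d^2-1)=(2d-2)(d+1)\,.
\]

\begin{proposition}\label{trap}
Let $\eta\in(0,1)$. If $\delta>0$ is sufficiently small, then for all large $x$ and all integers $j\in[x^{1-\delta},x^{1+\delta}]$,
\[
\bP\big(L(\0)>j\big)\leq x^{-(\kappa-\eta)j}\,.
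\]
\end{proposition}

Let $S_i$ be the set of vertices at graph distance $i$ from $v(\0)$, and let $K_i$ be the union of the tiles of $S_0\cup\dots\cup S_i$. Thus $L(\0)>j$ if and only if $K_j\subseteq[-R,R]^d$. We reveal the layers one at a time, and set $\calF_i:=\sigma(S_0,\dots,S_i)$. Inside a trap most layers increase the volume of $K_i$ by a tiny proportion. We shall see that this confines $d+1$ points of the next layer to small sets which are known in advance.

We record three elementary facts. First, a tile is the intersection of the half-spaces given by its neighbors. Hence $K_{i-1}$ is determined by $S_0,\dots,S_i$. By induction on $i$ it also follows that deleting points outside $S_0\cup\dots\cup S_i$ does not change $S_0,\dots,S_i$. Second, $K_{i-1}$ lies in the interior of $K_i$, and
\begin{equation}\label{boundary}
\partial K_i\subseteq\bigcup\{C_w\cap C_u\,:\,w\in S_i,\ u\in S_{i+1}\}\,.
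\end{equation}
Third, if $u$ and $w$ are neighbors, then $C_w$ contains the pyramid with apex $w$ and base $C_w\cap C_u$. Therefore
\begin{equation}\label{pyramid}
|u-w|\,\area(C_w\cap C_u)\leq2d\,\vol(C_w)\,.
\end{equation}

\begin{lemma}\label{mecke}
Let $A_0,\dots,A_m\subseteq\bR^d$ depend measurably on $(S_0,\dots,S_i)$. Given $\calF_i$, the probability that $S_{i+1}$ contains distinct points $u_0\in A_0,\dots,u_m\in A_m$ is at most $\prod_l\vol(A_l)$.
\end{lemma}

\proofof{Lemma \ref{mecke}} Let $Z\geq0$ be a function of $(S_0,\dots,S_i)$, and regard $Z$ and the $A_l$ as functions of $\calP$. They are unchanged when points of $S_{i+1}$ are deleted. So the expectation of $Z$ on the event in question is at most
\[
\bE\sum_{u_0,\dots,u_m\in\calP\text{ distinct}}Z(\calP')\prod_{l=0}^m\mathbf 1\{u_l\in A_l(\calP')\}\,,\qquad\calP':=\calP\setminus\{u_0,\dots,u_m\}\,.
\]
By the multivariate Mecke formula \cite[Chapter 4]{LP18}, this equals $\bE\big[Z\prod_l\vol(A_l)\big]$. \done

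\subsection{Thin layers}
We use John's theorem in the following form: a convex body in $\bR^m$ contains an ellipsoid, and hence a simplex, whose volume is at least a fraction $c(m)$ of its own. We also need the linear case of the Remez inequality.

\begin{lemma}\label{remez}
Let $g$ be an affine function on a convex body $F\subseteq\bR^m$. If $|g|\leq s$ on a fraction $\vartheta>0$ of $F$, then $|g|\leq4ms/\vartheta$ on $F$.
\end{lemma}

\proofof{Lemma \ref{remez}} We may assume that $\max_F|g|>2s$. Then $g(F)$ is an interval of length $h\geq\frac12\max_F|g|$. Each level set of $g$ in $F$ is the base of two pyramids contained in $F$, whose apexes are a maximizer and a minimizer of $g$. So the image under $g$ of the uniform distribution on $F$ has density at most $m/h$, and $\vartheta\leq2sm/h$. \done

The next lemma is deterministic and is the core of the paper.

\begin{lemma}\label{thin}
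There is $C=C(d)$ with the following property. Let $i\geq1$, $k\geq2$ and $\varepsilon\in(0,1]$. Suppose that $\#S_{i-1}\leq k$ and $\#S_i\leq k$, and put $V:=\vol(K_{i-1})$. Then there are sets $A_0,\dots,A_d$, depending only on $k,\varepsilon$ and $S_0,\dots,S_i$, with
\begin{equation}\label{price}
\prod_{l=0}^d\vol(A_l)\leq k^C\big(\varepsilon^{2d-1}V\big)^{d+1}\,,
\end{equation}
such that $S_{i+1}$ contains distinct points $u_0\in A_0,\dots,u_d\in A_d$ whenever
\begin{equation}\label{hyp}
\#S_{i+1}\leq k\qquad\mbox{and}\qquad\vol(K_i\setminus K_{i-1})\leq\varepsilon V\,.
\end{equation}
\end{lemma}

\proofof{Lemma \ref{thin}} We write $f\lesssim g$ if $f\leq k^Cg$ with $C=C(d)$. Since $k\geq2$, this absorbs all dimensional constants.

\smallskip
\noindent\emph{Step 1: an ellipsoid.} Let $\calH$ be the set of bisector hyperplanes of the pairs in $S_{i-1}\times S_i$. These hyperplanes cover $\partial K_{i-1}$ by \reff{boundary}. They cut $\bR^d$ into at most $(k^2+1)^d$ open convex regions, each of which lies inside $K_{i-1}$ or is disjoint from it. Take a region inside $K_{i-1}$ of largest volume, breaking ties by a fixed rule, and let $E$ be the largest ellipsoid in its closure. Then
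\[
E\subseteq K_{i-1}\qquad\mbox{and}\qquad V\lesssim\vol(E)\leq V\,.
\]
Let $\alpha_1\leq\dots\leq\alpha_d$ be the semi-axes of $E$, and put $\alpha_0:=\alpha_1$. Since $\alpha_1^d\leq\alpha_1\cdots\alpha_d\lesssim V$,
\begin{equation}\label{axes}
\alpha_0\alpha_1\cdots\alpha_d\lesssim V^{(d+1)/d}\,.
\end{equation}
For a unit vector $\theta$, let $\alpha(\theta)$ be half the length of the central chord of $E$ in direction $\theta$, and let $\sigma(\theta)$ be the area of the projection of $E$ on $\theta^\perp$. By affine invariance, $\alpha(\theta)\sigma(\theta)=c(d)\vol(E)$. Hence
\begin{equation}\label{shadow}
V/\sigma(\theta)\lesssim\alpha(\theta)\,.
\end{equation}

\smallskip
\noindent\emph{Step 2: each direction gives a point of $S_{i+1}$.} Assume \reff{hyp}. Fix $l\in\{0,\dots,d\}$ and a unit vector $\theta$ with $\alpha(\theta)\leq\alpha_l$, and write $\sigma=\sigma(\theta)$. We measure a family of lines parallel to $\theta$ by the area of its trace on $\theta^\perp$.

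On each such line that meets the interior of $E$, start at the midpoint $p_0$ of its chord in $E$ and move in direction $\theta$. Let $[p_0,p']$ be the longest segment so obtained that stays in $K_i$, and let $p$ be the last point of $K_{i-1}$ on it. Then $p\in\partial K_{i-1}$, $p'\in\partial K_i$ and $(p,p']\subseteq K_i\setminus K_{i-1}$. By Fubini's theorem, the integrals of $|p'-p_0|$ and $|p'-p|$ over these lines are at most $2V$ and $\varepsilon V$ respectively. By Markov's inequality and \reff{shadow}, on a family of lines of measure at least $\sigma/2$ we have
\begin{equation}\label{close}
|p'-p_0|\leq8V/\sigma\lesssim\alpha(\theta)\qquad\mbox{and}\qquad|p'-p|\leq4\varepsilon V/\sigma\lesssim\varepsilon\alpha_l\,.
\end{equation}
The first bound shows that $p\in\tilde E$, where $\tilde E$ is the dilation of $E$ about its center by a factor $k^{C(d)}$. The set $\tilde E$ does not depend on $\theta$.

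By \reff{boundary} and the pigeonhole principle, there are $H\in\calH$, $w\in S_i$ and $u\in S_{i+1}$ such that
\[
p\in H\qquad\mbox{and}\qquad p'\in C_w\cap C_u
\]
on a subfamily of measure at least $\sigma/(2k^4)$. Let $G\subseteq F:=H\cap\tilde E$ be the set of points $p$ coming from this subfamily. Projection does not increase area, so $\area(F)\gtrsim\sigma$ and $\area(C_w\cap C_u)\gtrsim\sigma$. Since $\vol(C_w)\leq\varepsilon V$, \reff{pyramid} and \reff{shadow} give $|u-w|\lesssim\varepsilon\alpha_l$.

The projection of $G$ has positive area, so projection along $\theta$ is an affine bijection from $H$ to $\theta^\perp$. It maps $F$ into the projection of $\tilde E$, whose area is $\lesssim\sigma$. Hence $\area(G)\gtrsim\area(F)$. The affine function
\[
g(y):=\big\langle u-w\,,\,y-\tfrac12(u+w)\big\rangle
\]
vanishes at each $p'$ of the subfamily. By \reff{close}, $|g|\lesssim(\varepsilon\alpha_l)^2$ on $G$. By Lemma \ref{remez} the same holds on $F$. We have shown that
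\begin{equation}\label{conditions}
\area(F)\gtrsim\frac{V}{\alpha_l}\,,\qquad|u-w|\lesssim\varepsilon\alpha_l\,,\qquad\max_{y,y'\in F}|\langle u-w,y-y'\rangle|\lesssim(\varepsilon\alpha_l)^2\,.
\end{equation}

\smallskip
\noindent\emph{Step 3: the sets $A_l$.} Let $A_l$ be the set of all $u\in\bR^d$ for which \reff{conditions} holds, with the implicit constants just obtained, for some $w\in S_i$ and some $F=H\cap\tilde E$ with $H\in\calH$. This definition involves neither $\theta$ nor $S_{i+1}$.

Fix $w$ and $H$. Let $\nu$ be a unit normal of $H$, and let $y_0,\dots,y_{d-1}\in F$ span a simplex of area $\gtrsim\area(F)$. The linear map
\[
z\mapsto\big(\langle z,\nu\rangle,\langle z,y_1-y_0\rangle,\dots,\langle z,y_{d-1}-y_0\rangle\big)
\]
has determinant of absolute value $\gtrsim V/\alpha_l$. By \reff{conditions} it sends $u-w$ into a box of volume $\lesssim(\varepsilon\alpha_l)^{2d-1}$. There are at most $k^3$ pairs $(w,H)$, so
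\[
\vol(A_l)\lesssim\varepsilon^{2d-1}\alpha_l^{2d}/V\,.
\]
Together with \reff{axes}, this gives \reff{price}.

\smallskip
\noindent\emph{Step 4: distinct points.} Apply Step 2 with $l=0$ and $\theta$ along the shortest axis of $E$. This gives $u_0\in A_0\cap S_{i+1}$. Suppose that $u_0,\dots,u_{l-1}\in S_{i+1}$ have been found, where $1\leq l\leq d$. For $m<l$ the compact convex set $C_{u_m}$ is disjoint from $K_{i-1}$, and hence from $E$. Choose $\xi_m$ with
\[
\max_{y\in E}\langle\xi_m,y\rangle<\min_{y\in C_{u_m}}\langle\xi_m,y\rangle\,.
\]
The span of the $l$ shortest axes of $E$ contains a unit vector $\theta$ orthogonal to $\xi_1,\dots,\xi_{l-1}$. After changing its sign if necessary, we also have $\langle\theta,\xi_0\rangle\leq0$. Since $\alpha(\theta)\leq\alpha_l$, Step 2 gives $u_l\in A_l\cap S_{i+1}$ whose tile is hit by a ray from $E$ in direction $\theta$. No such ray meets $C_{u_m}$ for $m<l$, so $u_l$ is a new point. \done

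\subsection{Proof of Proposition \ref{trap}}
Take $\delta<1/(4d)$ and put $k:=x^{4d\delta}$. Call an index $i\geq1$ \emph{costly} if each of $S_{i-1},S_i,S_{i+1}$ has at most $k$ points, $\vol(K_{i-1})\leq kx$, and at least one of the following holds:
\[
\mbox{(i)}\ \ \vol(K_i\setminus K_{i-1})\leq\frac kx\vol(K_{i-1})\,,\qquad\qquad\mbox{(ii)}\ \ \vol(K_i)\leq x^{-\kappa}\,.
\]
This event belongs to $\calF_{i+1}$. We claim that, with $C=C(d)$,
\begin{equation}\label{step}
\bP(i\mbox{ is costly}\mid\calF_i)\leq k^Cx^{-\kappa}\,.
\end{equation}
For alternative (i), apply Lemmas \ref{mecke} and \ref{thin} with $\varepsilon=k/x$, and note that $\varepsilon^{2d-1}V\leq k^{2d}x^{-(2d-2)}$. For alternative (ii), the isoperimetric inequality and \reff{boundary} give $w\in S_i$ and $u\in S_{i+1}$ with
\[
\area(C_w\cap C_u)\geq ck^{-2}\vol(K_i)^{(d-1)/d}\,.
\]
By \reff{pyramid}, $|u-w|\leq Ck^2x^{-\kappa/d}$. So $S_{i+1}$ meets a neighborhood of $S_i$ of volume at most $Ck^{2d+1}x^{-\kappa}$, and Lemma \ref{mecke} applies with $m=0$. This proves \reff{step}.

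The cube $[-R,R]^d$ has volume $2^dx^{1+d\delta}\leq kx$. Except with probability $\exp(-x^{1+2d\delta})$, it contains at most $x^{1+2d\delta}$ points of $\calP$. Suppose that this is so and that $K_j\subseteq[-R,R]^d$. Then at most $x^{1-2d\delta}$ of the layers $S_0,\dots,S_j$ have more than $k$ points. An index $i\leq j$ violating both (i) and (ii) multiplies the volume by more than $1+k/x$, and the resulting volume lies between $x^{-\kappa}$ and $kx$. So there are at most $C(x/k)\log x$ such indices.

Both counts are $o(x^{1-\delta})$. Hence at least $(1-o(1))j$ of the indices $1,\dots,j-1$ are costly. Summing over the possible sets of costly indices and using \reff{step} repeatedly, we obtain
\[
\bP\big(L(\0)>j\big)\leq\exp(-x^{1+2d\delta})+2^j\big(x^{4Cd\delta-\kappa}\big)^{(1-o(1))j}\,.
\]
If $4Cd\delta<\eta$, this is at most $x^{-(\kappa-\eta)j}$ for large $x$, uniformly in the stated range of $j$. \done

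\section{Tail bounds for first-passage times and the proof of the main results}

From now on $x=x_n$ is an admissible sequence. The following proposition says that a delay incurred after leaving the two cubes is far less likely than a trap. Its proof is independent of Section \ref{layers} and is deferred to Section \ref{ap}. Recall the paths $\pi(y)$ from Section \ref{cons}.

\begin{proposition}\label{bulk}
If $\delta>0$ is sufficiently small, then for every $\epsilon>0$ there is $c>0$ such that, for all large $n$,
\[
\bP\Big(T_n>\mu n+\epsilon x+t(\pi(\0))+t(\pi(\n))\Big)\leq\exp(-cx^{1+\delta})\,.
\]
\end{proposition}

We shall need local versions of the first-passage time. For a closed set $S\subseteq\bR^d$, let $\calG_S$ be the subgraph of $\calD$ whose vertices are the $v$ with $C_v\cap S\neq\emptyset$ and whose edges are the pairs with $C_u\cap C_v\cap S\neq\emptyset$. It is connected if $S$ is. Let $T_S\geq T$ be the first-passage time in $\calG_S$.

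For compact $S$, let $D(S)$ be the total passage time of a spanning forest of $\calG_S$, chosen by a rule that looks only at $\calG_S$. If $S$ is connected, the first-passage time between any two vertices of $\calG_S$ is at most $D(S)$. Let $\|S\|$ be the least number of closed unit cubes needed to cover $S$.

We say that $S$ is \emph{$r$-covered} if each of its points is within distance $r$ of $\calP$. This event is determined by the configuration in the $r$-neighborhood of $S$. When it occurs, so are $\calG_S$, $T_S$ and $D(S)$. If it fails and $r\geq\sqrt d$, then the ball of radius $r/2$ about the center of one of the covering cubes is empty. Hence
\begin{equation}\label{cover}
\bP(S\mbox{ is not $r$-covered})\leq\|S\|\,e^{-cr^d}\,.
\end{equation}
The next two lemmas are also proved in Section \ref{ap}.

\begin{lemma}\label{tiles}
There are $a_1,C_1>0$ such that $\bE e^{a_1D(S)}\leq e^{C_1\|S\|}$ for every compact set $S$.
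\end{lemma}

\begin{lemma}\label{block}
There are $\zeta\in(0,1/d)$ and $M\geq2$ such that, with $\ell:=\lceil x^\zeta\rceil$, for every $\epsilon>0$,
\[
\bP\Big(T_{B(\0,M\ell)}\big(\0,(\ell,0,\dots,0)\big)>\mu\ell+\frac{\epsilon\ell x}{n}\Big)=o\Big(\frac xn\Big)\qquad\mbox{and}\qquad\bP(T_n<\mu n-\epsilon x)\to0\,.
\]
\end{lemma}

\subsection{Building a trap}

\begin{lemma}\label{build}
Let $\epsilon>0$. For all large $n$, all integers $m\geq2$ and all $y>0$,
\[
\bP\big(T_n\geq\mu n-\epsilon x+(m-1)y\big)\geq e^{-C(x+m)}\Big(\frac{x}{m^{2d-1}}\Big)^{(d+1)m}\,\bP(\tau\geq y)^{(d+1)^2m}\,.
\]
\end{lemma}

\proofof{Lemma \ref{build}} Let $\theta_0,\dots,\theta_d$ be the vertices of a regular simplex inscribed in the unit sphere, and put $f(z):=\max_l\langle z,\theta_l\rangle$. Then $|z|/d\leq f(z)\leq|z|$. Set
\[
\rho:=x^{1/d}\,,\qquad s:=\rho/m\,,\qquad r_j:=(j-\tfrac12)s\,,\qquad\Delta:=\{f\leq\rho\}\,.
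\]
For $0\leq l\leq d$ and $1\leq j\leq m$ define
\[
U_{l,j}:=\Big\{r\theta_l+\xi\,:\,|r-r_j|\leq\frac s{10}\,,\ \ \xi\perp\theta_l\,,\ \ |\xi|\leq\frac{s^2}{100\,d\rho}\Big\}\,.
\]
These sets are disjoint, lie in $B(\0,\rho)$, and have volume $c\,x/m^{2d-1}$. We say that points of $U_{l,j}$ have \emph{level} $j$.

Let $\rho_0:=(2d+2)\rho$. Let $\calE_{in}$ be the event that $B(\0,\rho_0)$ contains exactly one point of $\calP$ in each $U_{l,j}$ and no other point, and that every pair of these points with consecutive levels has passage time at least $y$. Its probability is at least the right hand side in the lemma.

We now describe the tiles on $\calE_{in}$. A point $z\in\Delta$ is within distance $(d+1)\rho$ of every point of the trap, and at distance at least $(d+2)\rho$ from the other points of $\calP$. So only tiles of the trap meet $\Delta$. For $u=r\theta_l+\xi\in U_{l,j}$ and $z\in\Delta$ we have $2|z||\xi|+|\xi|^2\leq s^2/40$. Hence, up to an error of at most $s^2/40$, the quantity $|z-u|^2$ equals
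\[
|z|^2-f(z)^2+(r-f(z))^2+2r\big(f(z)-\langle z,\theta_l\rangle\big)\,.
\]
The last term is non-negative. For a suitable choice of $l$ and $j$ it vanishes and $|r-f(z)|\leq0.6\,s$. So any point of $\calP$ nearest to $z$ satisfies $(r-f(z))^2\leq0.41\,s^2$, and therefore
\begin{equation}\label{plates}
C_u\cap\Delta\subseteq\{z\,:\,|f(z)-r_j|\leq3s/4\}\qquad\mbox{if $u$ has level $j$}\,.
\end{equation}
In particular $v(\0)$ has level $1$. If $u$ has level $j<m$, then the connected set $C_u$ misses $\partial\Delta$, so it lies in $\Delta$. Its neighbors then belong to the trap, and by \reff{plates} their levels differ from $j$ by at most one. It follows that every path from $v(\0)$ to $v(\n)$ spends time at least $(m-1)y$ on edges having an endpoint whose tile lies in $\Delta$.

It remains to treat the rest of the path. Let $O:=\{z:|z|\geq3\rho_0\}$ and $\Sigma:=\partial O$, and note that $\n\in O$ for large $n$. Let $T^{out}$ be the minimum of $T_O(u,v(\n))$ over the vertices $u$ whose tile meets $\Sigma$. Let $\calE_{out}$ be the event that $\Sigma$ is $\rho_0$-covered and $T^{out}\geq\mu n-\epsilon x$.

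The segment from a point $z\in O$ to a point of $B(\0,\rho_0)$ crosses $\Sigma$ and then continues for a length at least $2\rho_0$. So, if $\Sigma$ is $\rho_0$-covered, no tile of a point of $B(\0,\rho_0)$ meets $O$. Thus $\calE_{out}$ depends only on the configuration outside $B(\0,\rho_0)$, and it is independent of $\calE_{in}$.

Let $S$ be the union of $\Sigma$ and one of its radii. Then $T_n\leq D(S)+T^{out}$ and $\|S\|=o(x)$. By \reff{cover} and Lemmas \ref{tiles} and \ref{block}, $\bP(\calE_{out})\to1$.

Finally, on a path from $v(\0)$ to $v(\n)$, consider the last vertex whose tile meets $B(\0,3\rho_0)$. This tile meets $\Sigma$, and the remaining edges belong to $\calG_O$. They differ from the edges counted above. So on $\calE_{in}\cap\calE_{out}$ we have $T_n\geq(m-1)y+T^{out}$, which proves the lemma. \done

\subsection{Proof of Theorem \ref{t1}}
For the lower bound, fix $y\in(0,b)$ and $\epsilon>0$, and apply Lemma \ref{build} with $m=\lceil(1+\epsilon)x/y\rceil+2$. Since $m$ is of order $x$,
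\[
\log\bP(T_n>\mu n+x)\geq-\kappa\,\frac{1+\epsilon}{y}\,x\log x-O(x)\,.
\]
We then let $\epsilon\to0$ and $y\to b$.

For the upper bound, fix $\eta\in(0,1)$, and take $\delta<1/2$ small enough for Propositions \ref{trap} and \ref{bulk}. If $[-R,R]^d$ contains no point of $\calP$, then $L(\0)=0$. Otherwise the tiling near this cube is determined by $\calP\cap B(\0,4\sqrt dR)$. So $L(\0)$ is a function of the latter set. Since $R=o(n)$, the variables $L(\0)$ and $L(\n)$ are independent and identically distributed for large $n$.

By Proposition \ref{trap}, $\bP(L(\0)\geq j)\leq x^{-(\kappa-\eta)(j-2x^{1-\delta})}$ for all integers $0\leq j\leq x^{1+\delta}$. Summing over the ways of splitting a total between the two endpoints, we get, for every fixed $s>0$,
\begin{equation}\label{two}
\bP\big(L(\0)+L(\n)\geq sx\big)\leq x^{-(\kappa-\eta)sx+o(x)}\,.
\end{equation}
Since $t(\pi(y))\leq bL(y)$, Proposition \ref{bulk} now gives, for $\epsilon\in(0,1)$,
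\[
\bP(T_n>\mu n+x)\leq\exp(-cx^{1+\delta})+x^{-(\kappa-\eta)(1-\epsilon)x/b+o(x)}\,.
\]
The first term is negligible, and $\epsilon$ and $\eta$ are arbitrary. \done

\subsection{Proof of Theorem \ref{t2}}
Write $\lambda=\lambda(x)$. By \reff{moment}, we have $a\leq\lambda\leq C\log x$ for large $x$.

For the lower bound, choose $y\in(0,x]$ with $\log x-\log\bP(\tau\geq y)\leq2\lambda y$. Then $y\geq\log x/(2\lambda)\geq c$. Apply Lemma \ref{build} with $\epsilon=1$ and $m=\lceil2x/y\rceil+2$. Since $m\leq5x/y\leq Cx$,
\[
-\log\bP(T_n>\mu n+x)\leq Cx+Cm\big(\log x-\log\bP(\tau\geq y)\big)\leq Cx\lambda\,.
\]

For the upper bound, let $\bar\tau:=\min\{\tau,x\}$. By \reff{lambda}, $\bP(\bar\tau\geq y)\leq xe^{-\lambda y}$ for all $y>0$. Hence
\[
\bE e^{\lambda\bar\tau/2}\leq\sqrt x+\int_{\sqrt x}^\infty xr^{-2}\,dr=2\sqrt x\leq x\,.
\]
If $t(\pi(\0))\geq x/3$, then the same is true for the truncated passage times. The path $\pi(\0)$ is self-avoiding and depends only on $\calP$. Conditioning on $\calP$, we obtain
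\[
\bP\big(t(\pi(\0))\geq x/3\big)\leq\bP\big(L(\0)>x^{1+\delta}\big)+e^{-\lambda x/6}\,\bE\big[x^{L(\0)}\,;\,L(\0)\leq x^{1+\delta}\big]\,.
\]
Apply Proposition \ref{trap} with $\eta=1/2$, and recall that $\kappa\geq6$. The first term is at most $\exp(-x^{1+\delta})$, and the expectation is $e^{o(x)}$. The same bounds hold at $\n$. Proposition \ref{bulk} with $\epsilon=1/3$ then yields $\bP(T_n>\mu n+x)\leq e^{-\lambda x/7}$ for large $n$. \done

\section{Appendix}\label{ap}

Planar estimates close to Lemma \ref{tiles} appear in \cite{P13}. We need a version for disconnected sets in any dimension, so we give a direct proof. The use of many independent parallel corridors in the proof of Proposition \ref{bulk} goes back to Kesten \cite{K86}.

\subsection{Proof of Lemma \ref{tiles}}
Let $Z$ be the set of centers of $\|S\|$ unit cubes covering $S$, and let $N$ be the number of vertices of $\calG_S$. For $z\in Z$, let $r_z$ be the integer part of the distance from $z$ to $\calP$. If $C_u$ meets the cube centered at $z$, then $|u-z|\leq r_z+1+\sqrt d$.

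Consider the open balls with center $z$ and radius $r_z\geq1$. They contain no point of $\calP$. Going through them by decreasing radius, select a maximal disjoint subfamily, indexed by $I\subseteq Z$. Each of the balls then meets a selected ball that is at least as large. So all vertices of $\calG_S$ lie in
\[
A:=\bigcup_{z\in Z}B(z,1+\sqrt d)\ \cup\ \bigcup_{z\in I}B\big(z,(4+\sqrt d)r_z\big)\,,
\]
and $\vol(A)\leq C\big(\|S\|+\sum_{z\in I}r_z^d\big)$.

We sum over the possible values of $I$ and $(r_z)_{z\in I}$, keeping only the information that the selected balls are disjoint and empty. With $\omega_d$ the volume of the unit ball and $s>0$ small,
\begin{align*}
\bE e^{sN}&\leq\sum_{I,\,(r_z)}\exp\Big(-\omega_d\sum_{z\in I}r_z^d+(e^s-1)\vol(A)\Big)\\
&\leq e^{C\|S\|}\Big(1+\sum_{r\geq1}e^{-\omega_dr^d/2}\Big)^{\|S\|}\leq e^{C_1\|S\|}\,.
\end{align*}
By \reff{moment} there is $a_1>0$ with $\bE e^{a_1\tau}\leq e^s$. Given $\calP$, the variable $D(S)$ is a sum of at most $N$ independent copies of $\tau$. Hence $\bE e^{a_1D(S)}\leq\bE e^{sN}$. \done

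\subsection{Proof of Lemma \ref{block}}
Write $T_m^r:=T_{B(\0,r)}(\0,(m,0,\dots,0))$.

In case (A), take $\zeta=1/(2d)$ and $M=2$. For fixed $m$, the variable $T_m^r$ decreases to $T_m$ as $r\to\infty$. For $r\geq m$ it is bounded by the value of $D$ on a segment of length $m$, which is integrable. So $\bE T_m^r\to\bE T_m$. Concatenating translates of $T^r_m$, and using $D$ on the last incomplete piece, we get
\[
\limsup_{\ell\to\infty}\bE T_\ell^{2\ell}/\ell\leq\bE T_m^r/m\qquad\mbox{for all }r\geq m\,.
\]
By \reff{lln}, the left hand side is therefore at most $\mu$. Since $T_\ell^{2\ell}\geq T_\ell$, it follows that $T_\ell^{2\ell}/\ell\to\mu$ in $L^1$. As $x/n$ is bounded away from zero, this and \reff{lln} give both assertions.

In case (B) we use two results of \cite{P11}, valid when $d=2$, $\bF(0)<1-p_c^*$ and \reff{moment} holds. Corollary 2 there implies that for each $\chi\in(1/2,1)$ there is $c>0$ with
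\begin{equation}\label{conc}
\bP(|T_m-\mu m|\geq m^\chi)\leq\exp(-m^c)\qquad\mbox{for large }m\,.
\end{equation}
Proposition 8 there gives $c_*>0$ such that a geodesic for $T_m$ lies in $[-c_*m,c_*m]^2$ with probability at least $1-Ce^{-cm}$.

The second assertion follows from \reff{conc} with $\chi=3/4$. For the first, put $M=2c_*+2$. If $B(\0,M\ell)$ is $\ell$-covered, then by convexity the tile of each vertex $v\in[-c_*\ell,c_*\ell]^2$ lies in $B(v,\ell)\subseteq B(\0,M\ell)$. So $T_\ell^{M\ell}=T_\ell$ with probability at least $1-Ce^{-c\ell}$. We have $x/n\geq x^{1-1/\beta}$ and $1/\beta-1<1/4$. We can therefore choose $\zeta<1/2$ and $\chi>1/2$, both close to $1/2$, such that $\zeta(1-\chi)>1/\beta-1$. Then $\ell^\chi=o(\ell x/n)$, and \reff{conc} completes the proof. \done

\subsection{Proof of Proposition \ref{bulk}}
Let $\zeta,M,\ell$ be as in Lemma \ref{block}, and assume that $2\delta\leq1/d-\zeta$. Choose $c_0\in(0,1/4]$ with $C_1(2c_0)^d\leq a_1\epsilon/2$, and set
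\[
w:=c_0x^{1/d}\,,\qquad q:=\lfloor x^{1/d-\delta}\rfloor\,,\qquad\Gamma:=w\{-q,\dots,q\}^d\,.
\]
For large $n$ we have $(M+1)\ell\leq w$, $R\leq qw=o(x)$ and $n\leq x^2$. Also $x^\delta=o(q)$. Constants below may depend on $\epsilon$.

\smallskip
\noindent\emph{Cubes and lines.} A \emph{cube} is a set $z+[-w/2,w/2]^d$ with $z\in\Gamma$. A \emph{line} is the intersection of $[-qw,qw]^d$ with a line through a point of $\Gamma$ parallel to a coordinate axis. We use the same names for the translates of these sets by $\n$. A cube or line $S$ is \emph{good} if it is $w$-covered and $D(S)\leq\epsilon x$. In both cases $C_1\|S\|\leq a_1\epsilon x/2$. So, by \reff{cover} and Lemma \ref{tiles}, $S$ is bad with probability at most $e^{-cx}$.

\smallskip
\noindent\emph{Corridors.} A \emph{corridor} is a segment $[z,z+\n]$ with $z\in\Gamma$ and $z_1=0$. Cut it into $\lfloor n/\ell\rfloor$ blocks of length $\ell$ and a shorter remainder. A block $[y,y']$ is \emph{fast} if the ball $B=B(y,M\ell)$ is $\ell$-covered and $T_B(y,y')\leq\mu\ell+\epsilon\ell x/n$. Let $S$ be the union of the remainder and the blocks that are not fast. Put $h:=\lfloor c_1x/\ell\rfloor$, where $c_1:=a_1\epsilon/(4C_1)$. The corridor is \emph{good} if it is $w$-covered, at most $h$ of its blocks are not fast, and $D(S)\leq\epsilon x$.

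In a good corridor, the optimal paths of the fast blocks and the spanning forest of $\calG_S$ together connect $v(z)$ to $v(z+\n)$. Hence
\begin{equation}\label{corridor}
T(z,z+\n)\leq\mu n+2\epsilon x\,.
\end{equation}

By Lemma \ref{block} and \reff{cover}, the expected number of blocks that are not fast is $o(h)$. The blocks split into a bounded number of independent families, so by Chernoff's bound this number exceeds $h$ with probability at most $e^{-ch}$. If it does not exceed $h$, then $S$ is one of at most $(n+1)^h=e^{o(x)}$ deterministic sets, each with $\|S\|\leq2c_1x$. By Lemma \ref{tiles}, each of these has $D(S)>\epsilon x$ with probability at most $e^{-a_1\epsilon x/2}$. Using \reff{cover} once more, we see that a corridor is bad with probability at most $e^{-cx/\ell}$.

\smallskip
\noindent\emph{Few objects are bad.} Consider the following families: the cubes around one endpoint, the lines of a given direction around one endpoint, and the corridors. Each family has $O(x)$ members. Whether a member is good depends only on the configuration in its $w$-neighborhood. Sorting grid coordinates modulo $5$, we split each family into at most $5^d$ classes of independent members.

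Thus, if each member is bad with probability at most $p$, then at least $J$ are bad with probability at most $5^d(Cxp)^{J/5^d}$. We use this with $J=x^\delta$ for cubes and lines, and with $J=q/4$ for corridors. There are at least $q$ corridors, and $qx/\ell\geq cx^{1+\delta}$. So, except with probability $\exp(-cx^{1+\delta})$, each family of cubes or lines has fewer than $x^\delta$ bad members, and at most a quarter of the corridors are bad. We assume this from now on.

\smallskip
\noindent\emph{A good route.} The union of the tiles along $\pi(\0)$ contains a curve in $[-R,R]^d$ from $\0$ to the boundary. So, for some coordinate $i$, it meets at least $R/w\geq4x^\delta$ cubes whose centers have distinct $i$th coordinates. Fix $i'\neq i$. The lines of direction $i'$ through these centers are distinct. Hence one of these cubes is good and has its center $z$ on a good line of direction $i'$.

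Choose $y$ uniformly at random in $\Gamma$. Move from $z$ to $y$ by correcting one coordinate at a time, starting with $i'$, and then move to $y^*:=(0,y_2,\dots,y_d)$. This uses $d+1$ lines, and the first is good. Each of the others has a uniformly distributed transverse coordinate, so it is bad with probability at most $x^\delta/(2q+1)=o(1)$. Do the same around $\n$, with targets $\n+y$ and $\n+y^*$. The corridor starting at $y^*$ is bad with probability at most $1/4$. So for some $y$ all these lines and the corridor are good.

We follow $\pi(\0)$ until it reaches a tile meeting the good cube, then this route, and finally part of $\pi(\n)$ backwards. By \reff{corridor},
\[
T_n\leq t(\pi(\0))+t(\pi(\n))+2(d+2)\epsilon x+\mu n+2\epsilon x\,.
\]
Since $\epsilon$ is arbitrary, the proposition follows. \done

\end{document}
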